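# One-bit quantization costs no energy: a proof from one Gaussian identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koch and Lapidoth proved that the Gaussian channel with an optimized one-bit output quantizer has capacity per unit energy $1/(2\sigma^2)$, the same as without quantization, and that threshold quantizers suffice. We give a self-contained proof in which each direction takes one displayed line of inequalities. Both lines come from expanding $|x+z|^2$ in the Gaussian density. The proof uses no coding theorem, no information measure and no result on hypothesis testing.

## 1. The theorem

A *code of energy $E$* with $M$ messages consists of:

- codewords $x_1,\dots,x_M\in\mathbb R^n$ with $|x_m|^2\le E$, where the length $n$ is unrestricted;
- a Borel set $\mathcal D\subset\mathbb R$, the quantization region;
- a decoder that maps $\{1,-1\}^n$ to messages.

When message $m$ is sent, the channel produces $x_m+Z$, where $Z$ has independent $N(0,\sigma^2)$ coordinates. Each coordinate is quantized to $1$ if it lies in $\mathcal D$ and to $-1$ otherwise. The decoder sees only these bits. Let $\varepsilon_m$ be the error probability given $m$, and let $\varepsilon=\frac1M\sum_m\varepsilon_m$. Logarithms are natural.

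A rate $R$ is *achievable* if, for every $\delta>0$, there are codes with $(\log M)/E>R-\delta$ and $\varepsilon\to0$ as $E\to\infty$. The *capacity per unit energy* $\dot C(0)$ is the supremum of the achievable rates. These are the definitions of [1].

**Theorem** (Koch and Lapidoth [1, Theorem 1]). *We have $\dot C(0)=1/(2\sigma^2)$. This rate is achieved with threshold quantizers $\mathcal D=[\Upsilon,\infty)$, where $\Upsilon$ depends on the input signaling.*

## 2. Previous proofs and what is new

**Achievability.** Koch and Lapidoth give two proofs, in [1] and again in the journal version [2].

The first invokes Verdú's coding theorem for capacity per unit cost [3], extended to allow optimization over quantizers. It then evaluates a binary relative entropy through two successive limits.

The second, which is the simplest proof I know of, analyzes pulse-position modulation (PPM) by the union bound. It fixes a rate and a target error probability, and defines the threshold through the inverse of the Gaussian tail function $Q$. It then changes variables, applies a quoted bound on $Q$, takes a limit, and finally lets the target error vanish. As [2] observes, this argument is also implicit in Wozencraft and Jacobs [4, pp. 342–346].

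**Converse.** Both papers import the upper bound from the unquantized channel [5] by data processing. The textbook proof of that bound uses Fano's inequality, single-letterization and the Gaussian mutual-information bound; see [6, Chapter 19]. Polyanskiy, Poor and Verdú [7] obtain a sharper finite-energy bound from the meta-converse and the Neyman–Pearson lemma.

**What is new.** The contribution is a simpler complete proof, based on two choices.

1. In the converse, we keep only the noise vectors that point away from the codeword. By symmetry they carry at least half the probability. No tail estimate, optimal test or free parameter is then needed.
2. In the direct part, we choose the threshold first and define the code from it. The number of messages cancels the Gaussian factor, and a single explicit family of codes reaches capacity in a single limit.

The underlying ideas are classical. The code is the PPM code of [1, 4]. The converse is a change of measure in the style of Wolfowitz [8] and Verdú and Han [9], with pure noise as the reference measure and the likelihood ratio cut at its median. No improvement on the finite-energy bounds of [7] is claimed.

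## 3. The proof

Dividing the codewords, the noise and $\mathcal D$ by $\sigma$ replaces $E$ by $E/\sigma^2$, so assume $\sigma=1$. In every dimension, the standard Gaussian density $\varphi$ satisfies

$$
\varphi(x+z)=e^{-|x|^2/2}\,e^{-\langle x,z\rangle}\,\varphi(z). \tag{1}
$$

### No rate above $1/2$ is achievable

Take any code. Let $A_m\subset\mathbb R^n$ be the set of channel outputs that the quantizer and decoder together map to $m$. These sets are disjoint. Put

$$
G_m=\{z:\ \langle x_m,z\rangle\le0\ \text{ and }\ x_m+z\in A_m\}.
$$

The noise satisfies the first condition with probability at least $1/2$, by symmetry, and violates the second with probability $\varepsilon_m$. Hence $\int_{G_m}\varphi\ge\frac12-\varepsilon_m$. On $G_m$, identity (1) gives $\varphi(x_m+z)\ge e^{-E/2}\varphi(z)$. Therefore

$$
1\ \ge\ \sum_m\int_{A_m}\varphi\ \ge\ \sum_m\int_{G_m}\varphi(x_m+z)\,dz\ \ge\ e^{-E/2}M\left(\tfrac12-\varepsilon\right). \tag{2}
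$$

So $\log M\le E/2+\log4$ whenever $\varepsilon\le1/4$, and thus $\dot C(0)\le1/2$.

### Threshold quantizers achieve rate $1/2$

For $t>0$, take

$$
\mathcal D=[t,\infty),\qquad n=M=\lceil e^{t^2/2}\rceil,\qquad \sqrt E=t+\sqrt t .
$$

To send $m$, transmit $\sqrt E$ in position $m$ and $0$ elsewhere. The decoder returns the position of the first $1$, or any message if there is none.

An error requires either $Z_m<-\sqrt t$, or $Z_k\ge t$ for some $k\ne m$. The first event has probability at most $1/t$, by Chebyshev's inequality. By the union bound, (1) and $\varphi\le1$, the second has probability at most

$$
(M-1)\Pr(Z_1\ge t)\ \le\ e^{t^2/2}\int_0^\infty\varphi(t+z)\,dz\ =\ \int_0^\infty e^{-tz}\varphi(z)\,dz\ \le\ \frac1t. \tag{3}
$$

Every $E>0$ corresponds to exactly one $t$, and $t\to\infty$ as $E\to\infty$. In this limit,

$$
\varepsilon\le\frac2t\to0
\qquad\text{and}\qquad
\frac{\log M}{E}\ge\frac{t^2}{2(t+\sqrt t)^2}\to\frac12 .
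$$

This proves the theorem. $\blacksquare$

In the original units the pulse height is $\sigma(t+\sqrt t)$ and the threshold is $\Upsilon=\sigma t$, so the input determines the threshold.

## 4. Two equivalent formulations

The proof is complete, and nothing in this section is needed for it. The route through Verdú's theorem in [1, 2] also gives two other forms of the result. We derive them directly, to show that nothing is lost by avoiding that theorem.

Keep $\sigma=1$. Fix $t\ge3$, and put $a=t+\sqrt t$ and $\mathcal D=[t,\infty)$. For one channel use, with input $X$ and quantized output $Y$, Section 3 showed that

$$
\Pr(Y=-1\mid X=a)\le\frac1t,\qquad \Pr(Y=1\mid X=0)\le\frac{e^{-t^2/2}}{t}. \tag{4}
$$

### A threshold independent of the energy

In Section 3, as in the PPM proof of [1, 2], the threshold grows with $E$. Repeating the pulse, a standard device (see [3]), removes this dependence.

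**Proposition 1.** *Every rate below $1/2$ is achievable with one fixed threshold.*

*Proof.* Let $r=\lfloor E/a^2\rfloor$ and $M=\lceil e^{r(t^2/2-t-1)}\rceil$. Give each message its own block of $r$ positions. Send $a$ throughout that block and $0$ elsewhere. Say that a block *fires* if at least $(1-2/t)r$ of its outputs are $1$. Decode to the first block that fires, or arbitrarily if none does.

By (4) and the weak law of large numbers, the correct block fires with probability tending to $1$ as $E\to\infty$. By (4) and a union bound over subsets of its positions, any other given block fires with probability at most $2^re^{-r(t^2/2-t)}$. So some wrong block fires with probability at most $(2/e)^r\to0$.

The rate tends to $(t^2/2-t-1)/a^2$, which is arbitrarily close to $1/2$ when $t$ is large. $\blacksquare$

### The slope of capacity at zero power

Let $C(P)=\sup I(X;Y)$, where the supremum is over all quantization regions and all inputs with $\mathbb E X^2\le P$. Since this quantity is defined by mutual information, we now use the basic properties of mutual information and of the relative entropy $D$.

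**Proposition 2.** *We have $C(P)\le P/2$ for all $P$, and $C(P)/P\to1/2$ as $P\downarrow0$. Threshold quantizers suffice for the limit.*

*Proof.* By data processing, and by comparing the output law with the reference law $N(0,1)$,

$$
I(X;Y)\le I(X;X+Z_1)\le\mathbb E\,D\big(N(X,1)\,\|\,N(0,1)\big)=\tfrac12\mathbb EX^2\le \tfrac P2 .
$$

For the lower bound, let $X=a$ with probability $p=P/a^2$, and $X=0$ otherwise. Put $\alpha=\Pr(Y=1\mid X=a)$ and $\beta=\Pr(Y=1)$. By (4), $\alpha\ge1-1/t$, and for all small $P$ we have $\beta\le p+e^{-t^2/2}/t\le e^{-t^2/2}$. Relative entropy is nonnegative and the entropy of a bit is at most $\log2$, so

$$
\frac{I(X;Y)}P\ \ge\ \frac{D(P_{Y|X=a}\,\|\,P_Y)}{a^2}\ \ge\ \frac{\alpha\log(1/\beta)-\log2}{a^2}\ \ge\ \frac{(t^2-t)/2-\log2}{(t+\sqrt t)^2}.
$$

Let $P\downarrow0$ and then $t\to\infty$. $\blacksquare$
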